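\documentclass[reqno, 10pt]{amsart}

\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
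\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal time dependence of the rate of convergence]{Optimal Time Dependence of the Rate of Convergence Towards Hartree Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ bosons in the mean-field regime, with an interaction which may have Coulomb-type singularities, Chen, Lee and Schlein proved that the error of the Hartree approximation is at most $Ce^{Kt}/N$ in trace norm. Under the same assumptions, and along arbitrary finite energy solutions, we show that the time dependence of this bound is governed by the linearized Hartree flow. If this flow grows at most like $e^{\lambda t}$, the error is at most $Ce^{2\lambda t}/N$, for all $t$ and $N$. On every bounded invariant set of data, the optimal exponent $K$ is exactly twice the growth exponent of the linearized flow. For each single solution, $e^{Kt}$ can be replaced by a polynomial if and only if the linearized flow grows polynomially. For the Coulomb potential, exponential growth occurs if and only if the interaction is attractive.
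\end{abstract}

\maketitle

\section{Introduction}

The state of $N \geq 2$ bosons in three dimensions is a normalized vector in $L^2_s(\bR^{3N})$, the space of permutation symmetric square integrable functions. In the mean-field regime, it evolves with the Hamiltonian
\[ H_N = \sum_{j=1}^N -\Delta_{x_j} + \frac1N \sum_{i<j}^N V(x_i-x_j) . \]
Throughout the paper, $V$ is real and even and satisfies, for some $D>0$, the operator inequality
\begin{equation}\label{eq:V} V^2 \leq D(1-\Delta) . \end{equation}
By Hardy's inequality, the Coulomb potential of either sign is allowed. Given $\ph \in H^1(\bR^3)$ with $\|\ph\|=1$, we set $\psi_{N,t} = e^{-iH_Nt}\ph^{\otimes N}$, and we denote by $\gamma^{(k)}_{N,t}$ its $k$-particle reduced density, with trace one. For large $N$, the system is described by the solution of the Hartree equation
\begin{equation}\label{eq:hartree} i\partial_t\ph_t = h_t\ph_t, \qquad h_t = -\Delta+U_t, \qquad U_t = V*|\ph_t|^2, \qquad \ph_0=\ph , \end{equation}
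which is global in $H^1$ and conserves the energy $\cE(\ph) = \|\nabla\ph\|^2 + \frac12\int (V*|\ph|^2)|\ph|^2$. We measure the quality of this description by
\[ \delta_N(t) = \tr \Big| \gamma^{(1)}_{N,t} - |\ph_t\ra\la\ph_t| \Big| . \]

The convergence $\delta_N(t)\to0$ is due to Spohn \cite{Sp} for bounded potentials and to Erd\H os and Yau \cite{EY} for the Coulomb potential. Rodnianski and Schlein \cite{RS} and Knowles and Pickl \cite{KP} obtained the rate $N^{-1/2}$. Chen, Lee and Schlein \cite{CLS} then proved, under the assumptions above, that
\begin{equation}\label{eq:CLS} \delta_N(t) \leq \frac{Ce^{Kt}}{N} \end{equation}
with constants depending on $D$ and $\|\ph\|_{H^1}$. Another proof of the rate $1/N$ was given in \cite{MPP}, and potentials in $L^2+L^\infty$ were treated in \cite{CLL}, with a factor $e^{Kt^{3/2}}$.

The constant $K$ in (\ref{eq:CLS}) comes from Gronwall's lemma; it reflects the size of the interaction and not the stability of $\ph_t$. Better bounds are known when $\ph_t$ disperses, see \cite{KP} and, for Bogoliubov theory, \cite{NRS}. The closest result to ours is due to J.~Lee \cite{Lee}. For the Coulomb potential and data in weighted Sobolev spaces, he replaced $e^{Kt}$ by a polynomial at small coupling and by $e^{Kt^{1/3}}$ in the repulsive case; for strong attraction his bound is again $e^{Kt}$. We also mention the recent norm approximation with linearly growing error in \cite{BBM}. For general solutions, the physics literature predicts that the condensate is depleted at a rate set by the Lyapunov exponent of the mean-field flow \cite{CD,Wa}. This is analogous to the propagation of wave packets up to the Ehrenfest time in finite dimensions \cite{CR}; see also \cite{HN} for classical particles and \cite{LR} for a related limit at fixed time. In this paper we prove that the prediction gives the correct time dependence in (\ref{eq:CLS}).

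To state the result, we introduce the centered potential
\[ W_t(x,y) = V(x-y) - U_t(x) - U_t(y) + \mu_t, \qquad \mu_t = \int U_t|\ph_t|^2 , \]
and the kernels $E_t(x,y) = \ph_t(x)W_t(x,y)\overline{\ph}_t(y)$ and $P_t(x,y) = \ph_t(x)W_t(x,y)\ph_t(y)$, which we identify with integral operators. Linearizing (\ref{eq:hartree}) in the directions orthogonal to $\ph_t$ leads to
\begin{equation}\label{eq:lin} i\partial_t v_t = (h_t+E_t)v_t + P_t\overline{v}_t . \end{equation}
Let $\Theta(t;s)$ be the propagator of (\ref{eq:lin}). It is a bounded real-linear operator on $L^2(\bR^3)$, and it is the sum of a linear part $\Theta_+$ and an antilinear part $\Theta_-$. The number of excitations predicted by Bogoliubov theory is $n(t) = \|\Theta_-(t;0)\|_\HS^2$. It satisfies (see Section \ref{sec:reg})
\begin{equation}\label{eq:n} n(t) \geq \tfrac14\|\Theta(t;0)\|^2 - \tfrac12 . \end{equation}

\begin{thm}\label{thm:main}
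Assume (\ref{eq:V}), and let $\ph\in H^1(\bR^3)$ with $\|\ph\|=1$. Let $T,\lambda>0$ and $M\geq1$, and let $\Lambda:[0,T]\to[1,\infty)$ be a continuous function such that, for $0\leq s\leq t\leq T$,
\begin{equation}\label{eq:H} \|\Theta(t;s)\| \leq \Lambda(t-s), \qquad \Lambda(s) \leq e^{-\lambda(t-s)}\Lambda(t), \qquad \Lambda(t)\leq Me^{9\lambda t/8} . \end{equation}
Set $\nu = 1+\lambda^{-1}$. Then, for all $N\geq2$ and $t\in[0,T]$,
\begin{equation}\label{eq:main} \frac2N\Big( n(t) - CM^{11}\nu^{17}\,\frac{\Lambda(t)^3}{\sqrt N}\Big) \leq \delta_N(t) \leq CM^7\nu^{10}\,\frac{\Lambda(t)^2}{N} , \end{equation}
where $C$ depends only on $D$ and $\|\ph\|_{H^1}$.
\end{thm}

The main examples are $\Lambda(t)=Me^{\lambda t}$ and $\Lambda(t) = c(1+t)^ke^{\lambda t}$. Condition (\ref{eq:H}) does not restrict $V$ or $\ph$. It always holds with $\Lambda(t)=e^{\lambda t}$ and $\lambda$ large enough (see (\ref{eq:crude})), and this choice gives back (\ref{eq:CLS}). To describe in which sense the theorem is optimal, we compare the best time dependent constant with the growth of the linearized flow. We set
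\[ F_\ph(t) = \sup_{N\geq2}\,\sup_{0\leq s\leq t} N\delta_N(s), \qquad L_\ph(t) = \sup_{0\leq s\leq t}\|\Theta(s;0)\| . \]

\begin{cor}\label{cor:opt}
Assume (\ref{eq:V}).
\begin{itemize}
\item[i)] For every normalized $\ph\in H^1$ and all $t \geq 0$,
\[ \tfrac12 L_\ph(t)^2 - 1 \leq F_\ph(t) \leq C(1+t)^{10}L_\ph(t)^{18} . \]
Hence $F_\ph$ grows at most polynomially, or subexponentially, if and only if $L_\ph$ does.
\item[ii)] Let $\cS\neq\emptyset$ be a set of normalized functions which is bounded in $H^1$ and invariant under (\ref{eq:hartree}) for $t\geq0$, for example a sublevel set of $\cE$. Then the following limits exist, and
\[ \lim_{t\to\infty}\frac1t\log\Big(1+\sup_{\ph\in\cS}F_\ph(t)\Big) = 2\lim_{t\to\infty}\frac1t\log\sup_{\ph\in\cS}L_\ph(t) . \]
\item[iii)] Suppose that (\ref{eq:H}) holds on $[0,\infty)$ and that $\inf_{t \geq 0}\|\Theta(t;0)\|/\Lambda(t)>0$. Then there are $c_1,c_2,t_0,N_0>0$ such that, for all $t\geq t_0$ and $N\geq N_0$,
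\begin{equation}\label{eq:two} c_1\min\Big\{1,\frac{\Lambda(t)^2}{N}\Big\} \leq \sup_{0\leq s\leq t}\delta_N(s) \leq c_2\min\Big\{1,\frac{\Lambda(t)^2}{N}\Big\} . \end{equation}
\end{itemize}
\end{cor}

The next theorem shows that polynomial bounds hold for solutions which do not disperse. It also decides whether an exponential is needed in (\ref{eq:CLS}) for the Coulomb potential.

\begin{thm}\label{thm:ex}
\mbox{}
\begin{itemize}
\item[i)] Assume (\ref{eq:V}). If $\ph$ minimizes $\cE$ among normalized functions, then $\delta_N(t)\leq C(1+t)^{19}/N$.
\item[ii)] Let $V(x)=\kappa/|x|$ with $\kappa>0$. Then $\delta_N(t)\leq Ce^{Ct^{2/3}}/N$ for every normalized $\ph\in H^1$.
\item[iii)] Let $V(x)=-\kappa/|x|$ with $\kappa>0$. For every $\eps>0$ there are a normalized $\ph$ with $\|\nabla\ph\|\leq\eps$, a number $\lambda>0$ and an integer $k\geq0$ such that (\ref{eq:two}) holds with $\Lambda(t) = (1+t)^ke^{\lambda t}$.
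\end{itemize}
\end{thm}

\begin{remark}\label{rem:k}
The upper bound in (\ref{eq:main}) also holds for $\tr|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}|$, with $C$ depending on $k$. In particular, the exponential rate does not depend on $k$.
\end{remark}

\begin{remark}
The power $2$ in (\ref{eq:main}) is optimal. We do not determine the exact order of $F_\ph$ when the linearized flow grows subexponentially or irregularly; the exponents $10$, $18$, $19$ and $2/3$ above are not claimed to be optimal.
\end{remark}

As in \cite{RS,CLS}, the main task is to control the number of particles outside the condensate. We transport this number backwards in time with the linearized flow. The resulting observable is conserved by the many-body dynamics, up to an error of relative size $(\cN/N)^{1/2}$, where $\cN$ counts the excitations. This error involves a higher moment of $\cN$, and using $\cN\leq N$ would spoil the exponent. For a classical system, one would stop the evolution when the perturbation becomes too large. We imitate such a stopping time by adding to $H_N$ a weak absorbing term $-iw_s(\cN+1)$. The dissipation controls the higher moment, and $w_s$ can be tuned so that the absorbed part of the wave function has norm of order $\Lambda^2/N$.

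In Section \ref{sec:reg} we reduce the problem to smooth data, and in Section \ref{sec:count} we collect estimates for counting excitations. Theorem \ref{thm:main} is proven in Section \ref{sec:proof}, using estimates established in Sections \ref{sec:growth}--\ref{sec:kin}. Corollary \ref{cor:opt} and Theorem \ref{thm:ex} are proven in Sections \ref{sec:cor} and \ref{sec:ring}.

\section{Regularization of the interaction and of the data}
\label{sec:reg}

Until the end of Section \ref{sec:kin}, $C$ denotes constants depending only on $D$ and $\|\ph\|_{H^1}$. We write $p_t=|\ph_t\ra\la\ph_t|$, $q_t=1-p_t$ and $\la\nabla\ra=(1-\Delta)^{1/2}$. We often omit the time, and numerical subscripts then label particles. From (\ref{eq:V}) and the conservation of energy, we have
\begin{equation}\label{eq:apriori} \|\ph_t\|_{H^1} + \sup_x\|V(x-\cdot)\ph_t\| + \|\la\nabla_1\ra\psi_{N,t}\| \leq C . \end{equation}
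Thus $\|V*(\ph_tf)\|_\infty + \|V*(\overline\ph_tf)\|_\infty\leq C\|f\|$. With $b_t = 2V*\im(\overline\ph_t\nabla\ph_t)$, it follows that
\begin{equation}\label{eq:U} \dot U_t = -\nabla\cdot b_t, \qquad \|U_t\|_\infty+\|\nabla U_t\|_\infty+\|b_t\|_\infty\leq C . \end{equation}
Viewing $W$ as a two-particle multiplication operator, we also have
\begin{equation}\label{eq:W} p_1Wp_1=p_2Wp_2=0, \qquad \|Wp_1\|\leq C, \qquad \|W\xi\|\leq C\|\la\nabla_1\ra\xi\| . \end{equation}
In particular $E=qEq$, $P=q_1q_2\,V(x_1-x_2)\ph_t^{\otimes2}$, and $\|E\|_\HS=\|P\|_\HS\leq C$. Solutions of (\ref{eq:lin}) satisfy $\frac{d}{dt}\|v\|^2 = 2\im\la v,P\overline v\ra$, and therefore
\begin{equation}\label{eq:crude} \|\Theta(t;s)\| \leq \exp\int_s^t d\tau\,\|V(x_1-x_2)\ph_\tau^{\otimes2}\| \leq e^{C(t-s)} . \end{equation}
Moreover, $\Theta(t;s)$ maps $z\ph_s$ to $z\ph_t$ for $z\in\bC$, and it maps $\{\ph_s\}^\perp$ to $\{\ph_t\}^\perp$.

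We denote by $X^T$ the transpose of a real-linear operator with respect to $\re\la\cdot,\cdot\ra$. Its Hilbert-Schmidt norm is normalized so that it equals the $L^2$-norm of the kernel if $X$ is linear or antilinear. The right hand side of (\ref{eq:lin}) defines a symmetric real-linear operator. Hence $\Theta^Ti\Theta=i$, that is
\begin{equation}\label{eq:sympl} \Theta^{-1} = -i\Theta^Ti = \Theta_+^T-\Theta_-^T . \end{equation}
This gives $\|\Theta^{-1}\|=\|\Theta\|$ and $\Theta_+^T\Theta_+ = 1+\Theta_-^T\Theta_-$. Thus $\|\Theta\|^2\leq2+4\|\Theta_-\|^2$, which proves (\ref{eq:n}). If $\Theta_0$ is the unitary propagator generated by $h_t$, then
\begin{equation}\label{eq:duh} \Theta(t;s) = \Theta_0(t;s) - i\int_s^t d\tau\,\Theta_0(t;\tau)\big(E_\tau\Theta(\tau;s)+P_\tau\overline{\Theta(\tau;s)\,\cdot}\,\big) . \end{equation}
Since $\Theta_0$ is linear, (\ref{eq:H}) implies that
\begin{equation}\label{eq:HS} \|\Theta_-(t;s)\|_\HS \leq C\nu\Lambda(t-s) . \end{equation}

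\begin{lem}\label{lm:reg}
It is enough to prove Theorem \ref{thm:main} and Remark \ref{rem:k} for potentials which are bounded together with all their derivatives, and for $\ph\in H^\infty=\bigcap_kH^k$.
\end{lem}

\begin{proof}
Let $V^\eps = \eta_\eps*(V{\bf 1}(|V|\leq\eps^{-1}))$, where $\eta_\eps\geq0$ is an even mollifier. By Jensen's inequality and translation invariance, $V^\eps$ satisfies (\ref{eq:V}) with the same $D$. Since $V^\eps\to V$ in $L^2_{\rm loc}$, a density argument gives $V^\eps\to V$ strongly as operators from $H^1$ to $L^2$. Choose normalized $\ph^\eps\in H^\infty$ converging to $\ph$ in $H^1$. For fixed $N$, the Hamiltonians converge strongly on their common domain $H^2$, and so $\psi^\eps_{N,t}\to\psi_{N,t}$.

From $|V|{\bf 1}(|V|>\eps^{-1})\leq\eps V^2$ and $\|\nabla U_t\|_\infty\leq C$, we find
\[ \frac{d}{dt}\|\ph^\eps_t-\ph_t\| \leq \|U_t^\eps-U_t\|_\infty \leq C\eps + C\|\ph_t^\eps-\ph_t\| . \]
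Hence $\ph^\eps_t\to\ph_t$ in $L^2$ and $U^\eps_t\to U_t$ in $L^\infty$, uniformly on $[0,T]$. By (\ref{eq:apriori}), $E^\eps_t\to E_t$ and $P^\eps_t\to P_t$ in Hilbert-Schmidt norm, boundedly and for every $t$. Gronwall's lemma gives $\Theta^\eps(t;s)\to\Theta(t;s)$ in norm, uniformly for $0\leq s\leq t\leq T$, and (\ref{eq:duh}) gives $n^\eps(t)\to n(t)$. For small $\eps$, the regularized problem therefore satisfies (\ref{eq:H}) with $2\Lambda$ and $2M$, and we can let $\eps\to0$ in the estimates.
\end{proof}

In Sections \ref{sec:count}--\ref{sec:kin} we assume this regularity, and we assume (\ref{eq:H}). All propagators below then act on every Sobolev space. The kernels of $E$, $P$ and, by (\ref{eq:duh}), of $\Theta_-$ are differentiable in time with values in $H^\infty(\bR^6)$. This justifies the derivatives and traces that we will take.

\section{Counting excitations}
\label{sec:count}

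Following \cite{P,KP}, we count excitations with the projections $q$. We set
\[ \cN_t = \sum_{j=1}^N (q_t)_j, \qquad \cM_t = \cN_t+1 \leq 2N . \]
For an $r$-particle operator $B$, let $\Sigma(B)$ be the sum of $B_{i_1\dots i_r}$ over all ordered $r$-tuples of distinct indices. The \emph{blocks} of $B$ are the operators $\pi B\pi'$, where $\pi$ and $\pi'$ are tensor products of $r$ factors $p$ or $q$. The \emph{degree} of a block is the total number of factors $q$ in $\pi$ and $\pi'$. We say that $B$ has degree $\geq d$ if all its blocks of degree less than $d$ vanish. Finally, $X=O(Y)$ means that $\|X\xi\|\leq C\|Y\xi\|$ for all $\xi\in L^2_s(\bR^{3N})$.

\begin{lem}\label{lm:deg}
If the $r$-particle operator $B$ has degree $\geq d$, then, with a constant depending on $r$,
\[ \Sigma(B) = O\big(\|B\|\,N^{r-d/2}\cM^{d/2}\big) . \]
In particular, if $d=2$, $r\leq N$, and $\psi$ is symmetric and normalized, then
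\begin{equation}\label{eq:deg2} |\la\psi,B_{1\dots r}\psi\ra| \leq C_r\|B\|\,\|\cM\psi\|/N . \end{equation}
\end{lem}

\begin{proof}
Consider a block with $\alpha$ factors $q$ on the left and $\alpha'$ on the right. It maps the sector $\{\cN=l\}$ to $\{\cN=l+\alpha-\alpha'\}$. A symmetric unit vector $\xi$ in $\{\cN=l\}$ satisfies $\|q_1\cdots q_{\alpha'}\xi\|^2 = \binom{l}{\alpha'}/\binom{N}{\alpha'}\leq(l/N)^{\alpha'}$. Hence, for a symmetric unit vector $\xi'$ in the target sector,
\[ |\la\xi',\Sigma(\pi B\pi')\xi\ra| \leq N^r\|B\|\,\|\pi\xi'\|\,\|\pi'\xi\| \leq N^r\|B\|\Big(\frac{l+r}{N}\Big)^{(\alpha+\alpha')/2} . \]
The claim follows because $\alpha+\alpha'\geq d$, $l\leq N$, and the sectors are orthogonal.
\end{proof}

If $a$ is a one-particle operator and $B,B'$ are two-particle operators commuting with the exchange of the particles, then
\begin{equation}\label{eq:comm} \begin{split} [\Sigma(B),\Sigma(a)] &= \Sigma([B,a_1+a_2]), \\ [\Sigma(B),\Sigma(B')] &= 4\Sigma([B_{12},B'_{13}]) + 2\Sigma([B,B']) . \end{split} \end{equation}
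By the definition of $W$, we have
\begin{equation}\label{eq:HW} H_N = \Sigma(h) + \frac1{2N}\Sigma(W) - \frac1N\Sigma(U) - \frac{N-1}2\mu_t . \end{equation}
We write $\DD X = \partial_tX+i[H_N,X]$ for the Heisenberg derivative. By (\ref{eq:W}), the operator $[W,q_1+q_2] = -[W,p_1+p_2]$ has norm at most $C$ and degree $\geq2$. Therefore
\begin{equation}\label{eq:DN} \DD\cM = \frac{i}{2N}\Sigma([W,q_1+q_2]) - \frac iN\Sigma([U,q]) = O(\cM) . \end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The proof rests on the following proposition, which is shown in Section \ref{sec:growth}.

\begin{prop}\label{prop:N}
For all $t\in[0,T]$, we have
\begin{align}
\|\cM_t\psi_{N,t}\| &\leq CM^6\nu^9\Lambda(t)^2, \label{eq:N1} \\
|\la\psi_{N,t},\cN_t\psi_{N,t}\ra - n(t)| &\leq CM^{11}\nu^{17}N^{-1/2}\Lambda(t)^3 . \label{eq:N2}
\end{align}
\end{prop}

We abbreviate $\psi=\psi_{N,t}$ and $\gamma=\gamma^{(1)}_{N,t}$. The lower bound in (\ref{eq:main}) follows from (\ref{eq:N2}), since
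\[ \delta_N(t) \geq \tr\,(q-p)(\gamma-p) = \frac2N\la\psi,\cN\psi\ra . \]

For the upper bound we treat the off-diagonal part of $\gamma$ separately, as in \cite{MPP}. Let $u_t=q\gamma\ph_t$. Any $k$-particle operator $B$ with $\|B\|\leq1$ is the sum of the constant $\la\ph_t^{\otimes k},B\ph_t^{\otimes k}\ra$, of $2k$ one-particle operators of the form $|f\ra\la\ph_t|$ or $|\ph_t\ra\la f|$ with $f\perp\ph_t$ and $\|f\|\leq1$, and of an operator of degree $\geq2$. Thus (\ref{eq:deg2}) gives
\begin{equation}\label{eq:gk} \tr\Big|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\Big| \leq C_k\big(\|u_t\| + \|\cM\psi\|/N\big) . \end{equation}
We claim that $u_t$ solves the linearized equation with a small source:
\begin{equation}\label{eq:u} i\partial_tu_t = (h_t+E_t)u_t + P_t\overline u_t + R_t, \qquad \|R_t\|\leq C\|\cM\psi\|/N . \end{equation}

To prove this, let $f_t\perp\ph_t$ be a normalized solution of $i\partial_tf_t=h_tf_t$, and set $J=|\ph_t\ra\la f_t|$. Then $\la f,u\ra=\la\psi,J_1\psi\ra$ and, by (\ref{eq:HW}),
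\[ i\partial_t\la f,u\ra = \frac{N-1}{N}\la\psi,(J_1W-WJ_1)\psi\ra - \frac1N\la\psi,[J,U]_1\psi\ra , \]
where $W=W_{12}$. The last term is bounded by $C/N$. By (\ref{eq:W}), the operator $WJ_1=q_1Wp_1J_1q_1$ has norm at most $C$ and degree $\geq2$, so (\ref{eq:deg2}) applies to it. We decompose
\begin{equation}\label{eq:JW} \begin{split} J_1W = \; & J_1Wp_1p_2 + J_1p_2Wp_1q_2 \\ &+ J_1\big(q_2Wp_1q_2 + q_2Wq_1p_2 + p_2Wq_1q_2\big) + J_1q_2Wq_1q_2 . \end{split} \end{equation}
The first term equals $p\otimes|P\overline f\ra\la\ph_t|$. The second acts on symmetric functions as $(JE)\otimes p$. If we replace the factors $p$ by $1$, their expectations become $\la f,P\overline u\ra$ and $\la f,Eu\ra$. The errors in this replacement, as well as the third term in (\ref{eq:JW}), have norm at most $C$ and degree $\geq2$. They are again controlled by (\ref{eq:deg2}).

Only the last term in (\ref{eq:JW}) feels the singularity of $V$. It lowers $\cN$ by one. Let $\psi^{(l)}={\bf 1}(\cN=l)\psi$ and $\zeta^{(l)}=\la\nabla_1\ra q_1\psi^{(l)}$. The vector $\zeta^{(l)}$ is symmetric in the particles $2,\dots,N$, and exactly $l-1$ of them are excited. Hence the $\zeta^{(l)}$ are mutually orthogonal, and $\|q_2\zeta^{(l)}\|^2=\frac{l-1}{N-1}\|\zeta^{(l)}\|^2$. Using (\ref{eq:W}), we obtain
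\[ \begin{split} |\la\psi,J_1q_2Wq_1q_2\psi\ra| &\leq C\sum_{l\geq2}\|q_2\psi^{(l-1)}\|\,\|q_2\zeta^{(l)}\| \leq C\sum_{l\geq2}\frac{l-1}{N-1}\|\psi^{(l-1)}\|\,\|\zeta^{(l)}\| \\ &\leq \frac CN\|\cN\psi\|\,\|\la\nabla_1\ra q_1\psi\| . \end{split} \]
The last norm is bounded by (\ref{eq:apriori}). Since $f_t$ is arbitrary and $R_t\perp\ph_t$, this proves (\ref{eq:u}).

We have $u_0=0$. From (\ref{eq:u}), (\ref{eq:N1}) and (\ref{eq:H}), we conclude that
\[ \|u_t\| \leq \frac{CM^6\nu^9}{N}\int_0^tds\,\Lambda(t-s)\Lambda(s)^2 \leq \frac{CM^7\nu^9}{N}\Lambda(t)^2\int_0^tds\,e^{-7\lambda(t-s)/8} . \]
Inserting this in (\ref{eq:gk}) proves Theorem \ref{thm:main} and Remark \ref{rem:k}. \qed

\section{Bounds on the number of excitations}
\label{sec:growth}

To prove Proposition \ref{prop:N} we use an almost conserved observable, constructed in Section \ref{sec:comp}.

\begin{prop}\label{prop:Q}
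Fix $t\in[0,T]$. There are bounded self-adjoint operators $Q_s$ on $L^2_s(\bR^{3N})$, differentiable in $s\in[0,t]$ and preserving $H^2$, with $Q_t=\cN_t$ and $\la\ph^{\otimes N},Q_0\ph^{\otimes N}\ra=n(t)$, such that
\[ Q_s = O(\beta\cM_s), \qquad [\cM_s,Q_s]=O(\beta\cM_s), \qquad \DD Q_s = O\big(\beta N^{-1/2}\cM_s^{3/2}\big), \]
where $\beta=\nu^2\Lambda(t-s)^2$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Since (\ref{eq:H}) remains true on shorter intervals, it is enough to show (\ref{eq:N1}) at time $T$. For a parameter $A\geq1$, we define the damped evolution
\begin{equation}\label{eq:damp} \partial_s\chi_s = -(iH_N+w_s\cM_s)\chi_s, \qquad \chi_0=\ph^{\otimes N}, \qquad w_s=\frac{A^2}{N}e^{\lambda(T-s)} . \end{equation}
Its propagator is a contraction. We set
\[ y(s)=\|\cM_s\chi_s\|, \qquad z(s)=\|\cM_s^{3/2}\chi_s\|, \qquad Y=\sup_{0\leq s\leq T}\frac{y(s)}{\Lambda(s)^2} < \infty . \]
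By (\ref{eq:H}), for $0\leq s\leq t\leq T$,
\begin{equation}\label{eq:y} y(s)\leq Y\Lambda(t)^2e^{-2\lambda(t-s)}, \qquad \Lambda(t-s)^2\leq M^2e^{9\lambda(t-s)/4} . \end{equation}

First, we use the dissipation to control $z$. From (\ref{eq:DN}), we have
\[ \frac{d}{ds}y(s)^2 + 2w_sz(s)^2 \leq Cy(s)^2 . \]
We multiply by $e^{\alpha(t-s)}$, with $\alpha=15\lambda/4$, and integrate by parts. Dropping non-negative terms on the left and using (\ref{eq:y}), we find
\begin{equation}\label{eq:z} 2\int_0^tds\,e^{\alpha(t-s)}w_sz(s)^2 \leq e^{\alpha t}y(0)^2 + C\int_0^tds\,e^{\alpha(t-s)}y(s)^2 \leq C\nu Y^2\Lambda(t)^4 . \end{equation}

Next, we fix $t\leq T$ and take $Q_s$ from Proposition \ref{prop:Q}. The vector $Q_s\chi_s$ solves the equation in (\ref{eq:damp}) with the source $(\DD Q_s)\chi_s+w_s[\cM_s,Q_s]\chi_s$. Since $Q_t=\cN_t$, Duhamel's formula gives
\begin{equation}\label{eq:boot} y(t) \leq C\nu^2\Lambda(t)^2 + C\nu^2\int_0^tds\,\Lambda(t-s)^2\big(N^{-1/2}z(s)+w_sy(s)\big) . \end{equation}
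We have $N^{-1/2}\leq A^{-1}e^{-\lambda(t-s)/2}\sqrt{w_s}$. By (\ref{eq:y}), the Schwarz inequality and (\ref{eq:z}),
\[ \begin{split} \int_0^tds\,\Lambda(t-s)^2N^{-1/2}z(s) &\leq \frac{M^2}{A}\Big(\int_0^tds\,e^{-\lambda(t-s)/4}\Big)^{1/2}\Big(\int_0^tds\,e^{\alpha(t-s)}w_sz(s)^2\Big)^{1/2} \\ &\leq \frac{CM^2\nu}{A}\,Y\Lambda(t)^2 . \end{split} \]
For the other term, we use (\ref{eq:y}) and $e^{\lambda T}\leq\Lambda(T)$ to get
\[ \int_0^tds\,\Lambda(t-s)^2w_sy(s) \leq \frac{M^2A^2}{N}Y\Lambda(t)^2\int_0^Tds\,e^{5\lambda(T-s)/4} \leq M^2\nu\,\frac{A^2\Lambda(T)^2}{N}\,Y\Lambda(t)^2 . \]
Dividing (\ref{eq:boot}) by $\Lambda(t)^2$ and taking the supremum over $t$, we obtain, with some $C_0\geq1$,
\[ Y \leq C_0\nu^2 + C_0M^2\nu^3\Big(\frac1A+\frac{A^2\Lambda(T)^2}{N}\Big)Y . \]

We choose $A=4C_0M^2\nu^3$. If $N<A^3\Lambda(T)^2$, then (\ref{eq:N1}) follows from $\cM_T\leq2N$. Otherwise, the last inequality implies that $Y\leq2C_0\nu^2$, and it remains to remove the damping. By Duhamel's formula and (\ref{eq:y}),
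\[ \|\psi_{N,T}-\chi_T\| \leq \int_0^Tds\,w_sy(s) \leq \frac{\nu A^2}{N}\,Y\Lambda(T)^2 . \]
Therefore
\[ \|\cM_T\psi_{N,T}\| \leq y(T) + 2N\|\psi_{N,T}-\chi_T\| \leq (1+2\nu A^2)Y\Lambda(T)^2 \leq CA^3\Lambda(T)^2 . \]
This proves (\ref{eq:N1}).

To show (\ref{eq:N2}), we note that $\pm\DD Q_s\leq C\beta N^{-1/2}\cM_s^{3/2}$, by the operator monotonicity of the square root. Since $\la\psi,\cM^{3/2}\psi\ra\leq\|\cM\psi\|^{3/2}$, we find
\[ |\la\psi_{N,t},\cN_t\psi_{N,t}\ra-n(t)| \leq \frac{C\nu^2(M^6\nu^9)^{3/2}}{\sqrt N}\int_0^tds\,\Lambda(t-s)^2\Lambda(s)^3 . \]
By (\ref{eq:H}), the integral is at most $CM^2\nu\Lambda(t)^3$.
\end{proof}

\section{Comparison with the linearized dynamics}
\label{sec:comp}

In this section we prove Proposition \ref{prop:Q}. We fix $t$ and write $\Theta=\Theta(t;s)$; dots denote derivatives in $s$. By (\ref{eq:sympl}), $\Theta^T\Theta-1=2\Theta_-^T\Theta$. Thus
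\begin{equation}\label{eq:gkdef} \|\Theta v\|^2 = \la v,(1+g)v\ra + \re\la v,k\overline v\ra, \qquad g=2\Theta_-^T\Theta_-, \qquad k\overline v=2\Theta_-^T\Theta_+v , \end{equation}
with a non-negative operator $g$ and a symmetric kernel $k$, which we also regard as a two-particle wave function. Both vanish at $s=t$. Since $\Theta^T\Theta-1$ is symmetric and vanishes on $\bC\ph_s$, we have $g=qgq$ and $k=q_1q_2k$.

Set $a=q+g$ and $\wt h=h+E$. If $v_s$ solves (\ref{eq:lin}), then $\|\Theta(t;s)v_s\|^2$ does not depend on $s$. We differentiate (\ref{eq:gkdef}) and separate the terms which are even and odd under $v\to iv$. Using $\dot q+i[\wt h,q]=0$, we find
\begin{equation}\label{eq:ak} \dot a + i[\wt h,a] + i(k\overline P-P\overline k) = 0, \qquad \dot k + i(\wt h_1+\wt h_2)k - i(a_1+a_2)P = 0 . \end{equation}
Here $k\overline P$ denotes the product of the integral operators. Taking the trace of the equation for $g$ gives
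\begin{equation}\label{eq:trg} \tfrac12\tr\dot g = \im\la P,k\ra . \end{equation}
In Lemma \ref{lm:kin} below we show that
\begin{equation}\label{eq:beta} \tr g + \|\la\nabla\ra g\|_\HS + \|\la\nabla_1\ra k\| \leq C\beta . \end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
For a symmetric $l=q_1q_2l\in L^2(\bR^6)$, let $X^l=|l\ra\la\ph_s^{\otimes2}|$ and $\cA(l)=\Sigma(X^l)/2N$. By Lemma \ref{lm:deg}, $\cA(l)$ and $\cA(l)^*$ are $O(\|l\|\cM)$. We define
\[ Q_s = \Sigma(a) + \cA(k) + \cA(k)^* + \tfrac12\tr g . \]
Then $Q_t=\cN_t$, and the expectation of $Q_0$ in $\ph^{\otimes N}$ is $\frac12\tr g|_{s=0}=n(t)$. The bounds on $Q_s$ and on $[\cM,Q_s]=2\cA(k)-2\cA(k)^*$ follow from (\ref{eq:beta}).

It remains to estimate $\DD Q_s$. By (\ref{eq:W}), $W$ has degree $\geq2$, and its blocks of degree two are $X^P$, $q_1p_2Wp_1q_2$ and their adjoints. On symmetric functions, $q_1p_2Wp_1q_2$ acts as $E\otimes p$. Let $Z$ be the sum of the blocks of $W$ of degree three and four. It satisfies the same two bounds as $W$ in (\ref{eq:W}). Up to a constant, (\ref{eq:HW}) becomes
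\[ H_N = \cH - \frac1N\Sigma(E)\cN - \frac1N\Sigma(U) + \frac1{2N}\Sigma(Z), \qquad \cH=\Sigma(\wt h)+\cA(P)+\cA(P)^* . \]

We begin with $\cH$, and compute $[\cA(P)^*,\cA(k)]$ from (\ref{eq:comm}). We have $(X^P)^*X^k=\la P,k\ra p_1p_2$, and $(X^P_{12})^*X^k_{13}$ acts on symmetric functions as $p_1p_2(k\overline P)_3$. The products in the opposite order have degree $\geq4$. Replacing $p_1p_2$ by $1$ produces a two-particle error of degree $\geq2$ and a three-particle error of degree $\geq4$. Lemma \ref{lm:deg} therefore gives
\[ [\cA(P)^*,\cA(k)] = \tfrac12\la P,k\ra + \Sigma(k\overline P) + O(\beta\cM^2/N) . \]
Using also $i\partial_s\ph_s=\wt h\ph_s$, we obtain
\[ \begin{split} \partial_sQ + i[\cH,Q] = \; & \Sigma\big(\dot a+i[\wt h,a]+i(k\overline P-P\overline k)\big) + \tfrac12\tr\dot g - \im\la P,k\ra \\ &+ \Big(\cA\big(\dot k+i(\wt h_1+\wt h_2)k-i(a_1+a_2)P\big)+\text{h.c.}\Big) + O(\beta\cM^2/N) . \end{split} \]
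All explicit terms vanish, by (\ref{eq:ak}) and (\ref{eq:trg}). The error is acceptable because $\cM\leq2N$.

Next, we have
\[ \frac1N[\Sigma(E)\cN,Q] = \frac1N[\Sigma(E),Q]\,\cN + \frac1N\Sigma(E)[\cN,Q] = O(\beta\cM^2/N), \]
since $\Sigma(E)=O(\cM)$, while both commutators are $O(\beta\cM)$ and change $\cN$ by at most two. The operators $[U,a]$ and $[U_1+U_2,X^k]$ have degree $\geq1$. Hence $N^{-1}[\Sigma(U),Q]=O(\beta N^{-1/2}\cM^{1/2})$.

Finally, (\ref{eq:comm}) gives
\begin{equation}\label{eq:Z} \frac1{2N}[\Sigma(Z),\Sigma(a)+\cA(k)] = \frac{\Sigma([Z,a_1+a_2])}{2N} + \frac{\Sigma([Z_{12},X^k_{13}])}{N^2} + \frac{\Sigma([Z,X^k])}{2N^2} . \end{equation}
The three commutators on the right have norm at most $C\beta$. Indeed, $[Z,q_1]=-[Z,p_1]$ is bounded, a factor $Z$ to the right of $X^k$ meets a projection $p_1$, and
\[ \|Zg_1\|\leq C\|\la\nabla\ra g\|, \qquad \|Z_{12}X^k_{13}\|+\|ZX^k\|\leq C\|\la\nabla_1\ra k\| . \]
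The first commutator has degree $\geq3$, because $a$ commutes with $p$. In a block of $Z_{12}X^k_{13}$ or $X^k_{13}Z_{12}$, three of the outer projections act directly on $Z$, so at least two of them must be $q$. Particle $3$ supplies one more factor $q$. Thus the second commutator has degree $\geq3$ as well. In a block of the third, two outer projections act directly on $Z$, so its degree is $\geq1$. By Lemma \ref{lm:deg}, the operator (\ref{eq:Z}) and its adjoint are $O(\beta N^{-1/2}\cM^{3/2})$, term by term. This also covers $\cA(k)^*$.
\end{proof}

\section{A regularity property of the linearized evolution}
\label{sec:kin}

The bound (\ref{eq:beta}) says that one derivative can be gained without changing the rate of growth. We use the energy argument of \cite[Lemma 6.2]{CLS}, see also \cite[Lemma 9]{LNS}. What matters here is that the derivative of the energy is bounded by the square root of the kinetic energy, so that Gronwall's lemma is not needed.

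\begin{lem}\label{lm:kin}
The estimate (\ref{eq:beta}) holds for all $0\leq s\leq t\leq T$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:Pdot} \|\dot P\|_{H^{-1}(\bR^6)} + \|\dot E\|_{H^{-1}(\bR^6)} \leq C . \end{equation}
Write $\ph=\ph_s$. By (\ref{eq:U}), $\dot\ph$ and $\partial_s(U\ph)$ are bounded in $H^{-1}$, and $\dot\mu=2\int b\cdot\nabla|\ph|^2$ is bounded. This takes care of the terms coming from $W-V$. In $V(x-y)\dot\ph(x)\ph(y)$, we insert (\ref{eq:hartree}). The term containing $U$ is bounded in $L^2$, and
\[ V(x-y)\Delta\ph(x)\ph(y) = (\nabla_x+\nabla_y)\cdot\big[V(x-y)\nabla\ph(x)\ph(y)\big] - V(x-y)\nabla\ph(x)\cdot\nabla\ph(y) . \]
The bracket is bounded in $L^2$ by (\ref{eq:apriori}), and $V(x-y)$ is bounded from $L^2$ to $H^{-1}$ by (\ref{eq:V}). The other terms are obtained by exchanging $x$ and $y$ or by conjugating one factor. This proves (\ref{eq:Pdot}).

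Let $\Lambda=\Lambda(t-s)$ and $\tau(s)^2=\tr\,(1-\Delta)g=2\|\la\nabla\ra\Theta_-^T\|_\HS^2$. From (\ref{eq:gkdef}), (\ref{eq:HS}) and $\|\Theta_\pm\|\leq\Lambda$, we have
\begin{equation}\label{eq:gtau} \tr g+\|k\| \leq C\nu^2\Lambda^2, \qquad \|\la\nabla\ra g\|_\HS+\|\la\nabla_1\ra k\| \leq C\Lambda\tau(s) . \end{equation}
The energy $e(s)=\tr\wt hg-\re\la P,k\ra$ thus satisfies $|e(s)-\tau(s)^2|\leq C\nu^2\Lambda^2$. By (\ref{eq:ak}),
\[ \tr\wt h\dot g = 2\im\la P,\wt h_1k\ra = \re\la P,\dot k\ra , \]
and therefore $\dot e=\tr\,(\dot U+\dot E)g-\re\la\dot P,k\ra$. From (\ref{eq:U}), we have $|\tr\dot Ug|\leq C\tau(s)(\tr g)^{1/2}$. Since $g$ is hermitian and $k$ is symmetric, (\ref{eq:gtau}) controls both kernels in $H^1(\bR^6)$. With (\ref{eq:Pdot}), we conclude that
\[ |\dot e(s)| \leq C\nu\Lambda(t-s)\,\tau(s) . \]
Now $e(t)=0$ and $\int_s^tds'\,\Lambda(t-s')\leq\nu\Lambda$. Hence $\tau_*=\sup_{[s,t]}\tau$ satisfies $\tau_*^2\leq C\nu^2\Lambda^2+C\nu^2\Lambda\tau_*$. This gives $\tau_*\leq C\nu^2\Lambda$, and (\ref{eq:beta}) follows from (\ref{eq:gtau}).
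\end{proof}

\section{Proof of Corollary \ref{cor:opt} and of Theorem \ref{thm:ex}}
\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
i) By (\ref{eq:sympl}), $\|\Theta(t;s)\|\leq L_\ph(T)^2$ for $0\leq s\leq t\leq T$. We apply Theorem \ref{thm:main} with $\lambda=1/T$, $M=L_\ph(T)^2$ and $\Lambda(t)=Me^{t/T}$. This gives the upper bound. The lower bound follows from (\ref{eq:n}), letting $N\to\infty$ in (\ref{eq:main}).

ii) Since $\cS$ is invariant, $L(t)=\sup_\cS L_\ph(t)$ is submultiplicative, and $1\leq L(t)\leq e^{Ct}$. Hence $\lambda_0=\lim t^{-1}\log L(t)$ exists. For every $\lambda>\lambda_0$ there is an $M$ such that $\|\Theta(t;s)\|\leq L(t-s)\leq Me^{\lambda(t-s)}$ for all $\ph\in\cS$. Theorem \ref{thm:main} and part i) give $\frac12L(t)^2\leq1+\sup_\cS F_\ph(t)\leq C_\lambda e^{2\lambda t}$.

iii) The upper bound follows from (\ref{eq:main}) and $\delta_N\leq2$. By (\ref{eq:n}) and (\ref{eq:main}), there are $c,t_0>0$ such that $\delta_N(s)\geq c\Lambda(s)^2/N$ whenever $s\geq t_0$ and $\Lambda(s)^2\leq cN$. Let $N\geq\Lambda(t_0)^2/c$. If $\Lambda(t)^2\leq cN$ we take $s=t$, and otherwise we take $s\in[t_0,t]$ with $\Lambda(s)^2=cN$.
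\end{proof}

For a standing wave $\ph_t=e^{i\omega t}\ph$, we have
\begin{equation}\label{eq:S} \Theta(t;s)=e^{i\omega t}S(t-s)e^{-i\omega s}, \end{equation}
where $S$ is the group solving $i\partial_tv=\cL v$, with $\cL v=(h_0+\omega+E_0)v+P_0\overline v$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
i) A minimizer generates a standing wave. The form $\re\la v,\cL v\ra$ is half the Hessian of the constrained energy on $\{\ph\}^\perp$, and $\cL$ vanishes on $\bC\ph$. Hence $\cL\geq0$, with form domain $H^1$. Along $v_t=S(t)v_0$ the norm $\|\cL^{1/2}v_t\|$ is conserved, so that $\|\partial_tv_t\|_{H^{-1}}\leq C\|\cL^{1/2}v_t\|\leq C\|v_0\|_{H^1}$. Since
\[ \|v\|_{H^1}^2 \leq \|\cL^{1/2}v\|^2 + C\|v\|_{H^1}\|v\|_{H^{-1}} , \]
the norm of $S(t)$ on $H^1$ is at most $C(1+|t|)$. By (\ref{eq:sympl}) and duality, the same holds on $H^{-1}$, and by interpolation on $L^2$. We apply Theorem \ref{thm:main} with $\lambda=1/T$, $M=C(1+T)$ and $\Lambda(t)=Me^{t/T}$.

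ii) For radial non-increasing $V\in L^2+L^\infty$, the interaction Morawetz inequality \cite[Proposition 2.2]{GV} states that $\int_\bR dt\,\|\ph_t\|_4^4\leq C\|\ph\|^3\sup_t\|\ph_t\|_{H^1}$. By the Hardy-Littlewood-Sobolev and H\"older inequalities,
\[ \|V(x_1-x_2)\ph_t^{\otimes2}\| \leq C\|\ph_t\|_3^2 \leq C\|\ph_t\|_4^{4/3} . \]
Hence (\ref{eq:crude}) gives $L_\ph(t)\leq e^{Ct^{2/3}}$, and we use Corollary \ref{cor:opt}, i).

iii) By scaling, we can take $\kappa=1$. Proposition \ref{prop:ring} below provides a standing wave with $\|\nabla\ph\|\leq\eps$ for which $S(t)$ grows exponentially. By (\ref{eq:duh}), $S(t)$ differs from a unitary operator by a compact one, so its complexification has essential spectral radius one. For such a group and any $\eta>0$, the spectrum of the generator in $\{\re z\geq\eta\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the group is $O(e^{\eta t})$ on the complementary invariant subspace \cite[Section V.3]{EN}. Let $\lambda>0$ be the largest real part of an eigenvalue, and let $k+1$ be the largest size of a Jordan block with this real part. Then $\|S(t)\|$ is bounded above and below by positive multiples of $(1+t)^ke^{\lambda t}$. The claim follows from (\ref{eq:S}) and Corollary \ref{cor:opt}, iii).
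\end{proof}

\section{An unstable standing wave for the attractive Coulomb potential}
\label{sec:ring}

Let $V(x)=-1/|x|$, so that $\cE(\ph)=\|\nabla\ph\|^2-\cD/2$ with $\cD=\iint|\ph(x)|^2|\ph(y)|^2|x-y|^{-1}$. We use cylindrical coordinates $(r,\theta,z)$. The notation in this section is independent of Sections \ref{sec:count}--\ref{sec:kin}, and constants do not depend on $m$.

\begin{prop}\label{prop:ring}
For every integer $m\geq1$, $\cE$ has a minimizer among normalized $H^1$-functions of the form $\ph=f(r,z)e^{im\theta}$, with $f\geq0$. It generates a standing wave, and $\|\nabla\ph\|\to0$ as $m\to\infty$. If $m$ is large enough, the equation $i\partial_tv=\cL v$ has an exponentially growing solution in $L^2$.
\end{prop}

For large $m$ the minimizer is a thin ring, which tends to break into lumps. This picture, and the growing modes, were obtained by formal asymptotics and numerics in \cite{DLP}. For the two-dimensional nonlinear Schr\"odinger equation, a similar instability was proven in \cite{Mi}.

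\begin{proof}
\emph{Step 1: existence.} By scaling, the infimum at mass $\tau$ is $\tau^3e$, with $-\infty<e<0$. A minimizing sequence is bounded in $H^1$, and $\cD$ does not tend to zero along it. By the vanishing lemma of Lions \cite{Li}, there are unit balls carrying mass at least $c>0$. By axial symmetry, they stay at a bounded distance from the axis. After translations in $z$, we find a weak limit with mass $\tau\in(0,1]$. The Brezis-Lieb splitting of $\cD$ \cite[Lemma 2.4]{MV} gives $e\geq(\tau^3+(1-\tau)^3)e$. Hence $\tau=1$, and the limit is a minimizer. We may replace $f$ by $|f|$.

The minimizer solves $(-\Delta+U+\omega)\ph=0$, with $U=V*|\ph|^2$. Stationarity under dilations gives
\begin{equation}\label{eq:vir} \|\nabla\ph\|^2=\cD/4, \qquad \omega=3\cD/4 . \end{equation}
Let $\mathfrak h_l$ be the operator on $L^2(2\pi r\,drdz)$ obtained by restricting $-\Delta+U+\omega$ to angular momentum $l$. The Coulomb kernel is positive definite, so $\cE(\phi)\leq\la\phi,(-\Delta+U)\phi\ra+\cD/2$ for all $\phi$, with equality for $\phi=\ph$. By minimality, $\mathfrak h_m\geq0$. Moreover $\mathfrak h_mf=0$.

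\medskip

\emph{Step 2: angular averages.} For $\xi=(r,z)$ and $\xi'=(r',z')$, let $d=|\xi-\xi'|$ and $\sigma=(rr')^{-1/2}$. The angular Fourier coefficients of $|x-x'|^{-1}$ are
\[ G_j(\xi,\xi') = \frac\sigma\pi\int_0^\pi d\theta\,\frac{\cos j\theta}{\sqrt{\sigma^2d^2+4\sin^2(\theta/2)}} . \]
For $j\geq1$, we have
\begin{equation}\label{eq:G} \begin{gathered} \Big|\pi G_0-\sigma\log\Big(1+\frac1{\sigma d}\Big)\Big|\leq C\sigma, \qquad \pi(G_0-G_j)\leq\sigma(\log j+C), \\ |G_j|\leq C\sigma\Big(1+\log_+\frac1{j\sigma d}\Big) . \end{gathered} \end{equation}
The first two bounds follow by replacing $2\sin(\theta/2)$ with $\theta$, which changes the integrands by a bounded amount. For the third, we split the integral at $\theta=1/j$ and apply the second mean value theorem on $[1/j,\pi]$.

Let $\bE$ be the expectation for independent points $\xi,\xi'$ with law $2\pi rf^2\,drdz$, and let $\bE'$ be the expectation in $\xi'$ alone. Then $\cD=\bE G_0$ and $U=-\bE'G_0$. We define
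\[ R=(\bE\,r^{-2})^{-1/2}, \qquad \varrho=R\sigma, \qquad \ell=\log(1+\sqrt R), \qquad Y=\log_+(\sqrt R/d) . \]
Note that $\bE\varrho^4=1$. Stationarity under dilations of $z$ alone gives
\[ 4\|\partial_z\ph\|^2 = \iint dxdx'\,|\ph(x)|^2|\ph(x')|^2\frac{(z-z')^2}{|x-x'|^3} \leq \frac12\bE\sigma \leq \frac1{2R} , \]
where we used $|x-x'|^2\geq d^2+(2\theta/\pi\sigma)^2$ in the angular integral. The density of $z$ is therefore bounded by $\|\partial_z\ph\|\leq R^{-1/2}$. It follows that $\bE'Y^4\leq C$, uniformly in $\xi$.

\medskip

\emph{Step 3: the size of the ring.} From (\ref{eq:G}) and $\varrho\log_+(1/\varrho)\leq1$, we have
\begin{equation}\label{eq:G0} \pi RG_0 \leq \varrho\log(1+R/d)+C(1+\varrho), \qquad \log(1+R/d)\leq\ell+Y . \end{equation}
Hence $\pi R\cD\leq\ell+C$. Since $\cD/4=\|\nabla\ph\|^2=\|\nabla f\|^2+m^2/R^2$, we see that $R\to\infty$ and $\|\nabla\ph\|\to0$ as $m\to\infty$.

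We compare $f$ with a normalized bump function supported in $R\leq r\leq R+\sqrt R$, $0\leq z\leq\sqrt R$. Its kinetic energy is at most $m^2/R^2+C/R$, and $\pi RG_0\geq\ell-C$ on its support. Minimality gives $\pi R\cD\geq\ell-C+2\pi R\|\nabla f\|^2$. Together with the upper bound, we obtain
\begin{equation}\label{eq:size} \pi R\cD=\ell+O(1), \qquad 4\pi m^2/R=\ell+O(1) . \end{equation}

If $d\geq R^{3/4}$, then $\log(1+R/d)\leq\ell/2+1$. Thus (\ref{eq:G0}) and (\ref{eq:size}) imply that
\[ 1-C/\ell \leq \bE\varrho - \tfrac12\bE\big[\varrho\,{\bf 1}(d\geq R^{3/4})\big] . \]
Since $\bE\varrho^2\leq1$, we conclude that $\bE(\varrho-1)^2\to0$ and that $\bE\,{\bf 1}(d\geq R^{3/4})\to0$. We can therefore choose $\xi=\xi_*=(r_*,z_*)$ for which $\bE'[|\varrho-1|+{\bf 1}(d\geq R^{3/4})]\to0$. Then the disc $\cB$ of radius $R^{3/4}$ around $\xi_*$ has probability $1-o(1)$, and $r_*/R\to1$.

\medskip

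\emph{Step 4: confinement.} We claim that, for large $m$,
\begin{equation}\label{eq:conf} m^2\,|r^{-2}-r_*^{-2}| \leq \mathfrak h_m + C/R . \end{equation}
If $r/r'\notin[1/2,2]$, then $G_0\leq1/d\leq2/r'$; otherwise $\sigma$ is comparable with $1/r'$. So (\ref{eq:G0}) gives
\[ RG_0 \leq C(1+R/r')\big(1+\log(1+R/d)\big) . \]
Let $|r-r_*|\geq R/\ell$. For $\xi'\in\cB$ we have $d\geq R/2\ell$, and these points contribute at most $C\log\ell$ to $R|U(\xi)|$. By the Schwarz inequality and $\bE'(R/r')^2=1$, the points $\xi'\notin\cB$ contribute $o(\ell)$. From (\ref{eq:vir}) and (\ref{eq:size}), it follows that $|U(\xi)|\leq\omega/2$.

Choose functions of $r$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\leq C\ell/R$, such that $\chi_2=0$ for $|r-r_*|\leq R/\ell$ and $\chi_1=0$ for $|r-r_*|\geq2R/\ell$. We use the IMS formula, $\mathfrak h_m\geq0$, and $\omega\geq3m^2/R^2\geq2m^2/r_*^2$. This gives
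\[ \mathfrak h_m+1/R \geq \chi_2^2\,(m^2r^{-2}+\omega/2) \geq \chi_2^2\,m^2|r^{-2}-r_*^{-2}| . \]
On the support of $\chi_1$, we have $m^2|r^{-2}-r_*^{-2}|\leq Cm^2/(\ell R^2)\leq C/R$. This proves (\ref{eq:conf}).

\medskip

\emph{Step 5: the eigenvalue problem.} Let $j=\lfloor c_0\sqrt R\rfloor$, and let $\cG$ be the self-adjoint operator with kernel $Rf(\xi)G_j(\xi,\xi')f(\xi')$. By (\ref{eq:G}) and (\ref{eq:size}),
\[ \pi\la f,\cG f\ra = \pi R\,\bE G_j \geq \ell-\log j-C \geq \log(1/c_0)-C . \]
We fix $c_0\in(0,1/2)$ so small that $\la f,\cG f\ra\geq1$. The last bound in (\ref{eq:G}) then gives
\[ \|\cG\|_\HS^2 \leq C\,\bE\,\varrho^2\big(1+\log_+(1/\varrho)+Y\big)^2 \leq C . \]
We set
\[ a=Rj^2/r_*^2, \qquad A=R\mathfrak h_m+a, \qquad B_\pm=R(j^2\pm2mj)(r^{-2}-r_*^{-2}) , \]
so that $R\mathfrak h_{m\pm j}=A+B_\pm\pm2mjR/r_*^2$. We have $a\to c_0^2$, $A\geq a$ and $Af=af$. From (\ref{eq:conf}) and (\ref{eq:size}),
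\begin{equation}\label{eq:B} |B_\pm| \leq C\frac jm(A+1), \qquad \frac jm\to0 . \end{equation}
We look for a solution of $i\partial_tv=\cL v$ of the form
\[ v_t = e^{im\theta}\Big(\alpha_+e^{i(j\theta-\Omega t)} + \overline{\alpha_-e^{i(j\theta-\Omega t)}}\Big), \qquad \Omega=\frac{2mj}{r_*^2}+\frac\zeta R, \]
where $\alpha_\pm$ are functions of $\xi$. Since $j\neq0$, the part $W-V$ does not contribute to $E_0v+P_0\overline v$, and the equation becomes
\[ (A+B_\pm\mp\zeta)\,\alpha_\pm = \cG(\alpha_++\alpha_-) . \]
It is therefore enough to find $\zeta$ with $\im\zeta>0$ such that $1$ is an eigenvalue of
\[ \mathcal T(\zeta) = \big[(A+B_+-\zeta)^{-1}+(A+B_-+\zeta)^{-1}\big]\,\cG . \]

\medskip

\emph{Step 6: conclusion.} Let $\mathcal T_0(\zeta)$ be the same operator with $B_\pm=0$. For $y>0$, we have $\mathcal T_0(iy)=F_y\cG$, with $F_y=2A(A^2+y^2)^{-1}$. Its non-zero eigenvalues are those of the compact self-adjoint operator $F_y^{1/2}\cG F_y^{1/2}$. The largest of them is continuous in $y$ and at most $\|\cG\|/y$. Testing with $f$ shows that it is at least $1/a\geq1$ for $y=a$. Hence $1$ is an eigenvalue of $\mathcal T_0(iy_m)$, for some $y_m\in[c_0^2/2,C]$.

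We now use the regularized determinant $\det_2(1-X)$, see \cite[Chapter 9]{Si}. It is an analytic function of the Hilbert-Schmidt operator $X$, Lipschitz on bounded sets, equal to $1$ at $X=0$, and it vanishes exactly when $1$ is an eigenvalue of $X$. Both $\mathcal T$ and $\mathcal T_0$ have Hilbert-Schmidt norm at most $C/\im\zeta$. Thus
\[ \Delta_m=\det{}_2(1-\mathcal T), \qquad \Delta_m^0=\det{}_2(1-\mathcal T_0) \]
are holomorphic in the upper half plane and locally bounded, uniformly in $m$. By (\ref{eq:B}), the resolvents of $A+B_\pm$ and of $A$ differ by $o(1)$ in norm, locally uniformly in $\zeta$. Hence $\Delta_m-\Delta^0_m\to0$ locally uniformly.

By Montel's theorem, any sequence $m\to\infty$ has a subsequence along which $y_m\to y>0$, and $\Delta_m$ and $\Delta^0_m$ converge to the same holomorphic function. This function vanishes at $iy$. It is not identically zero, because $|\Delta^0_m-1|\leq C/\im\zeta$ for $\im\zeta\geq1$. By Hurwitz's theorem, $\Delta_m$ eventually has a zero near $iy$ along the subsequence. Therefore $\Delta_m$ has a zero in the upper half plane for all large $m$.
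\end{proof}

\end{document}
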